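\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\normalfont(\roman*)}

\title{\textbf{Freeness of bianticanonical systems on Fano fourfolds, via Calabi--Yau threefolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fano model of the blow-up of $\pr^4$ in eight points, studied by Casagrande--Codogni--Fanelli and by Xie, has anticanonical base points but no bianticanonical ones. We show that the second property is a general fact: $|{-}2K_X|$ is base-point-free for every Gorenstein canonical Fano fourfold $X$ with $h^0(X,-K_X)\geq 3$, and in particular whenever $(-K_X)^4\geq 7$. This follows from a three-dimensional analogue of a theorem of Mayer and Saint-Donat: if $L$ is a nef and big Cartier divisor on a Calabi--Yau threefold and $h^0(L)\geq 2$, then $|2L|$ is base-point-free. Both statements are sharp. In contrast, every projective scheme is the anticanonical base scheme of a Fano manifold of large dimension.
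\end{abstract}

\section{Introduction}
Up to dimension three, Fano manifolds with anticanonical base points are completely known. They are the del Pezzo surfaces of degree one and two families of threefolds \cite{Isk}, and in each case the bianticanonical system is base-point-free.

In dimension four the base locus of $|{-}K_X|$ is much more varied, and there is no classification. For the Fano model $Y$ of the blow-up of $\pr^4$ in eight general points, Xie \cite{Xie} proved that the base scheme is a smooth rational curve. H\"oring and Secci \cite{HS1,HS2} found $22$ families in which it is a smooth surface and every anticanonical divisor is singular. Secci \cite{Sec} recently gave another example with a base surface, which has only three anticanonical sections. For $Y$, Casagrande, Codogni and Fanelli proved that $|{-}2K_Y|$ is base-point-free \cite[Thm.~1.10]{CCF}. For an arbitrary Fano fourfold, the general result available is that $|{-}mK_X|$ is base-point-free for $m\geq4$ \cite{Liu}.

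\medskip
\noindent
{\bf A. The bianticanonical system of a Fano fourfold.}
Our main result makes no assumption on the Picard number or on the shape of the anticanonical base locus.

\begin{thm}\label{mainFano}
Let $X$ be a Fano fourfold with Gorenstein canonical singularities such that $h^0(X,-K_X)\geq 3$; this holds whenever $(-K_X)^4\geq 7$. Then $|{-}2K_X|$ is base-point-free. So is $|{-}mK_X|$ for every $m\geq 3$, unless $m=3$ and $X$ is a hypersurface of degree $10$ in $\pr(1,1,1,1,2,5)$.
\end{thm}

The hypothesis cannot be dropped, even for terminal singularities (Remark \ref{sharp}). A smooth Fano fourfold always has $h^0(X,-K_X)\geq2$, and no example with equality is known; see \cite{HS1}. Thus the theorem covers all known smooth Fano fourfolds.

\begin{cor}\label{maincor}
Let $X$ be a smooth Fano fourfold with $h^0(X,-K_X)\geq3$. Then a general member of $|{-}2K_X|$ is smooth, and the Seshadri constant of $-K_X$ is at least $\frac12$ at every point of $X$. This bound is optimal.
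\end{cor}

In dimension three, one passes to an anticanonical K3 surface. There, by Mayer and Saint-Donat \cite{May,SD}, $|2L|$ is base-point-free for every nef and big $L$. We deduce Theorem \ref{mainFano} from the corresponding statement one dimension higher. By a \emph{Calabi--Yau threefold} we mean a normal projective threefold $D$ with canonical singularities, $K_D\sim0$ and $h^1(D,\ol_D)=0$.

\begin{thm}\label{mainCY}
Let $L$ be a nef and big Cartier divisor on a Calabi--Yau threefold $D$ such that $h^0(D,L)\geq2$; this holds whenever $L^3\geq7$. Then $|2L|$ is base-point-free. So is $|mL|$ for every $m\geq3$, unless $m=3$ and the ample model of $(D,L)$ is a hypersurface of degree $10$ in $\pr(1,1,1,2,5)$, polarised by $\ol(1)$.
\end{thm}

Effective freeness on Calabi--Yau threefolds was studied by Oguiso and Peternell \cite{OP}. Kakimi \cite{Kak} and Liu \cite{Liu} obtained the bound $m\geq4$, which is that of Fujita's conjecture; \cite{Kak} also treats $m=3$ under additional hypotheses. The main case of Theorem \ref{mainCY} is $m=2$.

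By Kawamata \cite{Kaw}, a general member $B$ of an ample system $|L|$ is a Gorenstein stable surface, with $\omega_B=L|_B$ and $p_g(B)=h^0(L)-1$. If $B$ has Du Val singularities, the case $m=2$ reduces to the classical freeness of the bicanonical system when $p_g>0$; see Francia \cite{Fra}. But $B$ may be reducible, as it is for the fourfolds with a base surface, and pluricanonical systems of stable surfaces behave worse than those of smooth ones \cite{LR}. We therefore use the threefold. The key point is that no member of $|L|$ is more singular than the general one along a log canonical place of the base ideal (Lemma \ref{horizontal}). This restricts the configuration of log canonical centres enough to exclude base points on them. Away from the centres we follow Francia's method. His parity argument fails for singular $B$, and we complete it with a residue argument.

\medskip
\noindent
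{\bf B. Anticanonical base schemes in higher dimension.}
Theorem \ref{mainFano} is a low-dimensional phenomenon. A short construction shows that, without a bound on the dimension, there is no restriction on the base scheme.

\begin{thm}\label{mainMurphy}
Let $Z$ be a non-empty projective scheme and let $m\geq1$. There is a Fano manifold $X$ with $\Pic(X)=\mathbb{Z}K_X$ such that the base scheme of $|{-}K_X|$ is isomorphic to $Z$, and the base locus of $|{-}kK_X|$ is $Z_{\rm red}$ for $1\leq k\leq m$.
\end{thm}

Two questions are left open. We do not decide whether a smooth Fano fourfold can have $h^0(X,-K_X)=2$, a problem of Fujita, K\"uchle and Liu recalled in \cite{HS1}. We also do not know whether $|{-}2K_X|$ is base-point-free on Fano fivefolds. It is not on a general sixfold of degree $12$ in $\pr(1^6,3,4)$.

\medskip
\noindent
{\bf Plan.} Section \ref{prelim} collects the facts that we need on log canonical centres and on curves in surfaces. In Section \ref{nonklt} we describe the non-klt locus of the system $|L|$ and show that it contains no base point of $|mL|$ for $m\geq2$. Section \ref{klt} treats the remaining points and proves the results of Part A. Theorem \ref{mainMurphy} is proved in Section \ref{murphy}.

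\section{Preliminaries}\label{prelim}
We work over $\C$ and follow \cite{Kol} for singularities of pairs. Pull-backs and restrictions of a Cartier divisor are usually denoted by the same letter.

\subsection{Calabi--Yau threefolds}
Let $L$ be an ample Cartier divisor on a Calabi--Yau threefold $D$. Kawamata--Viehweg vanishing and Serre duality give $H^1(D,kL)=H^2(D,kL)=0$ for all $k\in\mathbb{Z}$. Hence every $B\in|L|$ is a connected Gorenstein surface with $\omega_B=L|_B$, and for all $k$
\begin{equation}\label{ladder}
H^1(B,kL)=0\quad\text{and}\quad H^0(D,kL)\to H^0(B,kL)\ \text{is surjective}.
\end{equation}
By Riemann--Roch and Miyaoka's inequality $c_2\cdot L\geq0$ on a terminal model \cite{Miy},
\begin{equation}\label{RR}
h^0(D,L)\geq L^3/6.
\end{equation}

\subsection{Log canonical centres}
\begin{thm}[\cite{Amb1,Fuj,FG}]\label{centres}
Let $(D,G)$ be a projective lc pair.
\begin{enumerate}
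\item The intersection of two lc centres is a union of lc centres. Every lc centre is seminormal, and it is normal at the points which lie on no smaller lc centre.
\item If $N$ is Cartier and $N-(K_D+G)$ is ample, then every section of $N$ on a reduced union of lc centres extends to $D$.
\item If $V$ is a minimal lc centre, then $(K_D+G)|_V\sim_\Q K_V+G_V$ for some klt pair $(V,G_V)$.
\end{enumerate}
\end{thm}

The next lemma is the argument of \cite[Prop.~4.2]{Kaw}.

\begin{lem}\label{nonvan}
Let $L$ be an ample Cartier divisor on a Calabi--Yau threefold $D$. Let $G\sim_\Q cL$ be effective, with $c<1$ and $(D,G)$ lc. Then no lc centre of $(D,G)$ is contained in $\Bs|L|$.
\end{lem}
\begin{proof}
It suffices to consider a minimal centre $V$. The pair $(V,G_V)$ is klt of dimension at most two, and both $L|_V$ and $L|_V-(K_V+G_V)$ are ample. So $H^0(V,L)\neq0$ by Kawamata's non-vanishing theorem \cite[Thm.~3.1]{Kaw}. These sections extend to $D$ by Theorem \ref{centres}(ii).
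\end{proof}

\begin{thm}[Connectedness; \cite{Sho}, {\cite[Prop.~4.37]{Kol}}]\label{conn}
Let $(S,G)$ be an lc pair. Let $f\colon S\to S'$ be a projective morphism with connected fibres onto a normal variety, such that $K_S+G$ is $\Q$-linearly trivial over $S'$.
\begin{enumerate}
\item If $f$ is birational, the non-klt locus of $(S,G)$ meets each fibre in a connected set.
\item If $(S,G)$ is a dlt surface, the intersection of $\lfloor G\rfloor$ with a fibre has at most two connected components. If it has two and $S'$ is a curve, then this fibre contains no component of $\lfloor G\rfloor$.
\end{enumerate}
\end{thm}

\subsection{Curves in a smooth surface}
Let $C\neq0$ be an effective divisor on a smooth projective surface $T$. Recall that $C$ is \emph{$1$-connected} if $A\cdot A'\geq1$ for every decomposition $C=A+A'$ into non-zero effective divisors, and that this implies $h^0(\ol_C)=1$. The following is a standard consequence of the Hodge index theorem.

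\begin{lem}\label{hodge}
Suppose that $C$ is nef and $C=A+A'$ with $A,A'$ non-zero and effective. Then $A\cdot A'\geq0$. If equality holds, then $C^2=0$ and $A$ is numerically proportional to $C$.
\end{lem}

For $x\in C$, let $\m_x\ol_C$ be the ideal of $x$ in $C$. The next lemma goes back to Ramanujam and Francia; see also \cite{CFHR}.

\begin{lem}\label{decomp}
Let $x\in C$ and let $N$ be a divisor on $T$.
\begin{enumerate}
\item If $x$ is a base point of $\omega_C(N)$, then $\dim\Hom(\m_x\ol_C,\ol_C(-N))=h^0(\ol_C(-N))+1$.
\item Let $\varphi\colon\m_x\ol_C\to\ol_C(-N)$ be non-zero. Let $A'\leq C$ be the largest effective divisor on which $\varphi$ vanishes, and put $A=C-A'$. Then $A\neq0$ and
\[A\cdot(A'+N)\leq1.\]
If equality holds, then $x$ is a smooth point of $A$ and $\ol_A(A'+N)\cong\ol_A(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The surjection $H^1(\m_x\omega_C(N))\to H^1(\omega_C(N))$ has a one-dimensional kernel. Apply Serre duality.

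(ii) The ideal of $A'$ in $C$ is $\ol_A(-A')$, which has no subsheaf of finite length. So $\varphi$ induces a map $\m_x\ol_A\to\ol_A(-A'-N)$. By the maximality of $A'$ it is an isomorphism at the generic points of $A$, hence injective. Comparing Euler characteristics gives the inequality. In case of equality, $x\in A$ and the map is an isomorphism, so that $\m_x\ol_A$ is invertible.
\end{proof}

\begin{lem}[Residue theorem]\label{residue}
Let $\xi$ be an effective Cartier divisor on $C$. The image of $H^0(\omega_C(\xi))$ in $H^0(\omega_C(\xi)|_\xi)$ contains no non-zero $\ol_\xi$-submodule.
\end{lem}
\begin{proof}
We have $\omega_C(\xi)|_\xi=\omega_\xi$. The composition $H^0(\omega_\xi)\to H^1(\omega_C)\to\C$ vanishes on the image. It is the trace map of $\xi$, so by duality on $\xi$ it is non-zero on every non-zero submodule.
\end{proof}

\section{The non-klt locus of the system $|L|$}\label{nonklt}
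In this section $D$ is a Calabi--Yau threefold and $L$ is an ample Cartier divisor with $h^0(D,L)\geq2$.

\begin{nota}\label{setup}
Let $\mu\colon D'\to D$ be a log resolution of $|L|$, so that $\mu^*|L|=|M|+\Phi$ with $|M|$ base-point-free. Let $K_{D'}$ denote the effective exceptional canonical divisor, and write
\[\Phi-K_{D'}=F-E\]
with $F$ and $E$ effective and without common components. Then $E$ is exceptional, $F\leq\Phi$, and
\begin{equation}\label{crepant}
K_{D'}+F+M\sim L+E.
\end{equation}
We use the following notation:
\begin{itemize}
\item a \emph{stratum} of $F$ is an irreducible component of an intersection of one or more components of $F$;
\item $\Sigma=\mu(F)$, a closed subset of $\Bs|L|$;
\item $\Delta=\frac12(B_1+B_2)$, where $B_1,B_2\in|L|$ are general and $\mu^*B_i=M_i+\Phi$.
\end{itemize}
The crepant pull-back of $\Delta$ to $D'$ is $F-E+\frac12(M_1+M_2)$, whose support has simple normal crossings.
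\end{nota}

\subsection{The configuration of the centres}
\begin{lem}\label{horizontal}
\begin{enumerate}
\item The divisor $F$ is reduced. Hence $(D,\Delta)$ is lc, and its lc centres are the images of the strata of $F$.
\item No member of $|M|$ contains a stratum of $F$. In particular no stratum is a point, and $M$ has positive degree on every one-dimensional stratum.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Otherwise there is $c<1$ such that $(D,c\Delta)$ is lc and has an lc centre in $\mu(\Phi)=\Bs|L|$. This contradicts Lemma \ref{nonvan}.

(ii) Suppose that $M_0\in|M|$ contains a stratum $S$, and let $B_0\in|L|$ be the corresponding divisor. Let $v_0$ be the order of vanishing along $S$. It is an lc place of $(D,\Delta)$, and
\[v_0(B_0)=v_0(\Phi)+v_0(M_0)>v_0(\Phi)=v_0(\Delta).\]
Fix a log resolution of $(D,\Delta+B_0)$ on which $v_0$ is a divisor. Let $r>1$ be the maximum of $v(B_0)/v(\Delta)$ over the lc places $v$ of $(D,\Delta)$ which are divisors on this resolution. For a small rational $\varepsilon>0$ put
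\[G=(1-r\varepsilon)\Delta+\varepsilon B_0\sim_\Q\bigl(1-(r-1)\varepsilon\bigr)L.\]
The log discrepancy of such a $v$ for $(D,G)$ is $\varepsilon(r\,v(\Delta)-v(B_0))$. It is non-negative, and it is zero for at least one $v$. The other divisors on the resolution keep a positive log discrepancy. Thus $(D,G)$ is lc and has an lc centre in $\Sigma$, again contradicting Lemma \ref{nonvan}. The last assertion follows because $\dim|M|\geq1$.
\end{proof}

From now on, a \emph{centre} is an lc centre of $(D,\Delta)$. The union of the centres is $\Sigma$, and the two-dimensional ones are the fixed components of $|L|$.

\begin{lem}\label{graph}
\begin{enumerate}
\item The normalisation of a two-dimensional centre $W$ has at most two points over any point of $W$.
\item A one-dimensional centre contained in a two-dimensional centre is minimal, hence smooth.
\item Every one-dimensional centre $V$ has at most nodes, and $L\cdot V\geq2p_a(V)-2$.
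\end{enumerate}
\end{lem}
\begin{proof}
Run the minimal model program for $(D',F+\frac12(M_1+M_2))$ over $D$. By \eqref{crepant} and the negativity lemma it contracts $E$. We obtain a crepant morphism $\pi\colon(D_1,\Delta_1)\to(D,\Delta)$ from a $\Q$-factorial dlt pair. The lc centres of $(D_1,\Delta_1)$ are birational to strata of $F$, so none is a point. We call the one-dimensional ones \emph{double curves}. For a component $S$ of $\lfloor\Delta_1\rfloor$, adjunction gives a dlt surface $(S,\Delta_S)$ with $K_S+\Delta_S\sim_\Q L$, and $\lfloor\Delta_S\rfloor$ is the disjoint union of the double curves on $S$.

To a point $p\in\Sigma$ we attach a graph. Its vertices are the connected components of the sets $S\cap\pi^{-1}(p)$, for the components $S$ of $\lfloor\Delta_1\rfloor$. Its edges are the connected components of the intersections of the double curves with $\pi^{-1}(p)$. The graph is connected by Theorem \ref{conn}(i). The \emph{type} of a vertex or of an edge is the dimension of the image in $D$ of the corresponding surface or double curve.

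Apply Theorem \ref{conn} to the Stein factorisation of $\pi|_S$. Every vertex has valence at most two, and a vertex of type $2$ has valence at most one. If a vertex of type $1$ has valence two, both of its edges have type $1$. All edges at a vertex of type $0$ have type $0$. Since the graph is connected, we deduce:
\begin{itemize}
\item[(a)] at most two vertices have valence less than two;
\item[(b)] all edges have the same type, and if $p$ is itself a centre there is no edge of type $1$.
\end{itemize}

(i) The points of the normalisation over $p$ are vertices of type $2$, so this follows from (a).

(ii) Let $V\subset W$ be centres of dimensions one and two, and let $p\in V$ be general. The graph at $p$ has a vertex coming from $W$, and a vertex or an edge coming from $V$. So it has an edge, and the corresponding double curve maps onto $V$. This curve gives an edge of type $1$ at every point of $V$. By (b), no point of $V$ is a centre.

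(iii) If $V$ is minimal, use Theorem \ref{centres}(iii). Otherwise, by (b), no double curve dominates $V$. So $V=\pi(S)$ for a component $S$ of $\lfloor\Delta_1\rfloor$, and $\lfloor\Delta_S\rfloor$ is vertical. Let $S\to V'\to V$ be the Stein factorisation, and let $k$ be the degree of $V'\to V$.

Let $p$ be a singular point of $V$. By Theorem \ref{centres}(i), $p$ is a centre and $V$ has at least two branches at $p$. The points of $V'$ over $p$ are vertices of type $1$, of valence at most one by (b). By (a) there are exactly two of them, so the seminormal curve $V$ has a node at $p$. As the graph is connected, both vertices have valence one. Thus both fibres of $S\to V'$ over $p$ contain a component of $\lfloor\Delta_S\rfloor$.

In the canonical bundle formula for $(S,\Delta_S)\to V'$, the discriminant is effective and has coefficient one at these points, and the moduli part has non-negative degree \cite{Amb2}. If $V$ has geometric genus $g$ and $\nu$ nodes, the Hurwitz formula now gives
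\[k\,(L\cdot V)\geq 2g(V')-2+\#\{\text{points of $V'$ over the nodes}\}\geq k\,(2g-2+2\nu).\qedhere\]
\end{proof}

\begin{cor}\label{small}
For $m\geq2$, the system $|mL|$ has no base point on a centre of dimension at most one.
\end{cor}
\begin{proof}
By Theorem \ref{centres}(ii) it suffices to see that $mL|_V$ is globally generated for such a centre $V$. If $V$ is a curve, then $L\cdot V\geq\max\{1,2p_a(V)-2\}\geq p_a(V)$. So $mL|_V$ has degree at least $2p_a(V)$.
\end{proof}

\subsection{The fixed components}
\begin{prop}\label{fixed}
For $m\geq2$, the system $|mL|$ has no base point on $\Sigma$.
\end{prop}
\begin{proof}
By Corollary \ref{small}, we may assume for a contradiction that some base point lies on a fixed component $W$ of $|L|$ and on no smaller centre.

\medskip
\noindent
\emph{Step 1: a model of $W$.} Let $\overline W$ be the normalisation of $W$ and let $W'\subset F$ be its strict transform. Put $\Gamma'=(F-W')|_{W'}$ and $E'=E|_{W'}$. The curve $\Gamma'$ is smooth by Lemma \ref{horizontal}(ii), and
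\[K_{W'}+\Gamma'-E'+M\sim L.\]
The divisor $E'$ is exceptional over $\overline W$, because the different of $(D,\Delta)$ on $\overline W$ is effective.

The system $|M|$ induces a system without fixed components on the minimal resolution of $\overline W$. Blow up its base points successively, until we reach a surface $T$ with a base-point-free system $\mathcal P$, of class $P$. Then $W'$ dominates $T$, and the push-forward $\Gamma$ of $\Gamma'-E'$ satisfies
\begin{equation}\label{adjT}
K_T+\Gamma+P\sim L.
\end{equation}
The divisor $\Gamma$ is effective. On the minimal resolution this follows from the negativity lemma, and blowing up a base point creates a curve with coefficient $\operatorname{mult}\Gamma+\operatorname{mult}\mathcal P-1\geq0$. The crepant pull-back of $\Gamma$ to $W'$ is $\Gamma'-E'$. So $(T,\Gamma)$ is lc, and its only lc places are the components of $\Gamma'$. Therefore $\Gamma$ is smooth and $\Gamma'$ is its strict transform.

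By Lemma \ref{horizontal}(ii), no member of $\mathcal P$ contains a component of $\Gamma$, and $P$ has positive degree on each component. By Lemma \ref{graph}(ii), each component maps onto a minimal centre. Fix $x\in T$ over our base point. The fibre of $T\to\overline W$ through $x$ is disjoint from $\Gamma$.

\medskip
\noindent
\emph{Step 2: a curve of degree one.} A section of $mL-\Gamma$ on $T$ gives a section of
\[mL-\Gamma'+E'\sim K_{W'}+M+(m-1)L\]
on $W'$. As $H^1(D',K_{D'}+M+(m-1)L)=0$, it extends to a section of $mL+E-(F-W')$ on $D'$, and hence comes from $H^0(D,mL)$. So $x$ is a base point of $mL-\Gamma\sim K_T+P+(m-1)L$.

Choose $C\in\mathcal P$ through $x$. Since $H^1(T,K_T+(m-1)L)=0$, the point $x$ is a base point of $\omega_C((m-1)L)$. Lemma \ref{decomp} gives $C=A+A'$ with
\[A\cdot A'+(m-1)L\cdot A\leq1,\]
and $A\cdot A'\geq0$ by Lemma \ref{hodge}.

Suppose that $L\cdot A=0$. Then $A$ is exceptional over $\overline W$, so $A\cdot A'=P\cdot A-A^2\geq1$. Equality must hold, which gives $x\in A$, $P\cdot A=0$ and $A^2=-1$. In particular $A$ is connected, hence disjoint from $\Gamma$. Then $K_T\cdot A=0$ by \eqref{adjT}, which is impossible since $A^2+K_T\cdot A$ is even.

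Therefore $m=2$, $L\cdot A=1$ and $A\cdot A'=0$. Moreover $x$ is a smooth point of $A$, and $\ol_A(A'+L)\cong\ol_A(x)$. By Lemma \ref{hodge}, $A\equiv\lambda P$ with $0<\lambda\leq1$. So $A$ is nef, and it is $1$-connected by Lemma \ref{hodge} and $L\cdot A=1$. Let $\xi=\Gamma|_A$, an effective Cartier divisor on $A$ which misses $x$. From \eqref{adjT} we get
\begin{equation}\label{key}
\ol_A(2L)\cong\omega_A(\xi+x).
\end{equation}
Taking degrees, $\Gamma\cdot A=3-2p_a(A)\in\{1,3\}$.

\medskip
\noindent
\emph{Step 3: residues.} Every element of $H^0(D,2L)$ vanishes at $x$, so by \eqref{key} it restricts to a section of $\omega_A(\xi)$. By Lemma \ref{residue}, we reach a contradiction once we find a non-zero $\ol_\xi$-submodule in the image of $H^0(D,2L)\to H^0(\xi,2L)$.

Write $\xi=\bigsqcup\xi_V$, where $\xi_V$ is the part lying over the minimal centre $V$. Fix $V$ such that $\xi_V$ has odd length. The minimal centres are disjoint, so by Theorem \ref{centres}(ii) it suffices to find a non-zero submodule in the image of $H^0(V,2L)\to H^0(\xi_V,2L)$. If $\xi_V$ has length one, this map is surjective by Corollary \ref{small}. So let $\xi=\xi_V$ have length three. Each component of $\Gamma$ meets $A$, hence maps onto $V$.

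Suppose that $V$ is a point. For a component $\Gamma_i$ of $\Gamma$, \eqref{adjT} gives $2g(\Gamma_i)-2=-P\cdot\Gamma_i<0$. Hence $P\cdot\Gamma_i=2$ and $A\cdot\Gamma_i=2\lambda\leq2$ for every $i$. As $A\cdot\Gamma=3$, there are three components. But by Theorem \ref{conn}(i) at most one of them lies over each point of $\overline W$. This contradicts Lemma \ref{graph}(i).

So $V$ is a smooth curve, say of genus $g$, and $\Gamma\to V$ is finite of degree $\delta\leq2$ by Lemma \ref{graph}(i). By \eqref{adjT} and the Hurwitz formula,
\[\delta\,(L\cdot V)=\deg K_\Gamma+P\cdot\Gamma\geq\delta(2g-2)+3.\]
Thus $L\cdot V\geq\max\{1,2g\}$ and $\deg(2L|_V)\geq2g+2$. Let $\xi'\subset V$ be the scheme-theoretic image of $\xi$. It has length two or three because $\delta\leq2$, and $H^0(V,2L)\to H^0(\xi',2L)$ is surjective. After trivialising $2L$ on $\xi'$, the image under consideration is the subalgebra $\ol_{\xi'}\subset\ol_\xi$, of codimension at most one. The annihilator of $\ol_\xi/\ol_{\xi'}$ in $\ol_{\xi'}$ is then non-zero, and it is an ideal of $\ol_\xi$. This is the required submodule.
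\end{proof}

\section{Base points outside the non-klt locus}\label{klt}
We keep the assumptions of Section \ref{nonklt} and Notation \ref{setup}. We fix $m\geq2$ and suppose that $|mL|$ has a base point.

Let $B\in|L|$ be general. Its crepant pull-back to $D'$ is the sum of $F-E$ and a general member of $|M|$. So $(D,B)$ is lc, every centre is an lc centre of $(D,B)$, and $(D,B)$ is plt outside $\Sigma$. By adjunction, the Gorenstein surface $B$ has at most Du Val singularities outside $\Sigma$. Note that $\Bs|mL|\subset\Bs|L|\subset B$, and that $\Bs|mL|\cap\Sigma=\emptyset$ by Proposition \ref{fixed}.

\begin{nota}
We use the following notation:
\begin{itemize}
\item $W$ is a component of $B$ containing a base point of $|mL|$; it is not a fixed component of $|L|$;
\item $\overline W$ is its normalisation, $T$ is the minimal resolution of $\overline W$, and $\pi\colon T\to B$ is the induced map;
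\item $s\in H^0(D,L)$ is a section which is not identically zero on $W$, and $C$ is its divisor on $T$;
\item $\Gamma$ is the crepant pull-back to $T$ of the conductor divisor on $\overline W$, so that $K_T+\Gamma\sim L$.
\end{itemize}
\end{nota}

The divisor $\Gamma$ is integral because $L$ is Cartier, effective because the resolution is minimal, and reduced because $(D,B)$ is lc. It maps into $\Sigma$, where $s$ vanishes. Hence
\begin{equation}\label{GammaC}
\Gamma\leq C.
\end{equation}
The curve $C$ is nef and big, so it is $1$-connected. Since $B$ is Cohen--Macaulay, the support of the conductor divisor is the whole preimage in $\overline W$ of the non-normal locus of $B$.

We call $x\in T$ a \emph{base point} if $\pi(x)\in\Bs|mL|$. The fibre of $\pi$ through a base point is contained in $C$ and disjoint from $\Gamma$. It is either a point or a union of $(-2)$-curves.

\begin{lem}\label{descent}
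Every base point $x\in T$ is a base point of $\omega_C((m-2)L)$.
\end{lem}
\begin{proof}
The trace map embeds $\pi_*\omega_T$ in $\omega_B$, and it is an isomorphism near $\pi(x)$. Let $\sigma$ be a section of $\omega_C((m-2)L)$. As $R^1\pi_*\omega_T=0$, it lifts, on an open cover of $B$, to sections $\sigma_i$ of $\pi_*\omega_T((m-1)L)$. We have $\sigma_i-\sigma_j=s\tau_{ij}$ for a cocycle $(\tau_{ij})$ in $\pi_*\omega_T((m-2)L)$. By \eqref{ladder}, $\tau_{ij}=\tau_i-\tau_j$ with $\tau_i$ in $\omega_B((m-2)L)$. So the sections $\sigma_i-s\tau_i$ glue to an element of $H^0(B,mL)$, whose pull-back restricts to $\sigma$ near $x$. By \eqref{ladder} again it extends to $D$, so it vanishes at $\pi(x)$.
\end{proof}

\subsection{The case $m\geq3$}
\begin{prop}\label{three}
If $m\geq3$, then $m=3$ and $(D,L)$ is a hypersurface of degree $10$ in $\pr(1,1,1,2,5)$, polarised by $\ol(1)$.
\end{prop}
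\begin{proof}
Let $x\in T$ be a base point. Lemmas \ref{descent} and \ref{decomp} give $C=A+A'$ with $A\cdot A'+(m-2)L\cdot A\leq1$. If $A'\neq0$, then $A\cdot A'=1$, $L\cdot A=0$ and $x\in A$. So $A$ is exceptional with $A^2=-1$. It is then connected, hence a sum of $(-2)$-curves, which is impossible by parity.

So $A=C$, $m=3$, $C^2=1$ and $\ol_C(L)\cong\ol_C(x)$, where $x$ is a smooth point of $C$. The component through $x$ is the only non-exceptional component of $C$. In particular $B$ is smooth at $\pi(x)$, and $\Gamma$ is exceptional by \eqref{GammaC}. Thus the conductor vanishes, $B=W$ is normal and $L^3=1$.

The curve $C_0=B\cap\{s=0\}$ is integral, with $\omega_{C_0}=2L|_{C_0}$, so it has arithmetic genus two. By \eqref{ladder}, its smooth point $p=\pi(x)$ is a base point of $\omega_{C_0}(L)$. By duality $L|_{C_0}\sim p$. The semigroup of pole orders at $p$ is generated by $2$ and $5$. So the section ring of $L|_{C_0}$ has generators of degrees $1,2,5$ and one relation, of degree $10$. By \eqref{ladder} it is the quotient of the section ring of $(D,L)$ by a regular sequence of two elements of degree one. The statement follows.
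\end{proof}

\subsection{The case $m=2$}
In this subsection $m=2$.

\begin{lem}\label{singular}
There is a base point $x\in T$ at which $C$ is singular.
\end{lem}
\begin{proof}
Let $x$ be a base point at which $C$ is smooth, and let $G$ be the component of $C$ through $x$. If $C=G$ is a smooth curve, then $\Gamma=0$ by \eqref{GammaC}. So $\omega_C=2L|_C$ has positive degree and is base-point-free, contrary to Lemma \ref{descent}. As $C$ is connected, $G$ therefore contains a singular point of $C$. It suffices to show that all points of $G$ are base points.

This is clear if $G$ is exceptional. Otherwise $p=\pi(x)$ is a smooth point of $B$, at which $s|_B$ has non-zero differential. By \eqref{ladder}, $p$ is a base point of $\omega_B(L)$. By Serre duality this is equivalent to the existence of an extension
\[0\to\ol_B\xrightarrow{\,e\,}\mathcal E\to\m_p\otimes\ol_B(L)\to0\]
with $\mathcal E$ locally free (the Cayley--Bacharach criterion). Since $H^1(\ol_B)=0$, we can write $s|_B=e\wedge\sigma$ with $\sigma\in H^0(\mathcal E)$. We have $\sigma(p)\neq0$, since $s|_B$ does not vanish to order two at $p$.

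For small $t\neq0$, the zero scheme of $e+t\sigma$ is a single reduced point $p_t\neq p$ close to $p$. The section $s$ vanishes at $p_t$, so $p_t\in\pi(G)$. The Koszul complex of $e+t\sigma$ and the same criterion show that $p_t\in\Bs|2L|$. These points are Zariski dense in $\pi(G)$.
\end{proof}

\begin{lem}\label{francia}
There are a base point $x\in T$ and an effective decomposition $C=A+A'$ such that:
\begin{enumerate}
\item $x$ is a smooth point of $A$, lying on a non-exceptional component, and $\ol_A(A')\cong\ol_A(x)$;
\item $A$ is nef, and either $L\cdot A=1$, or $L\cdot A=2$ and $L\equiv2A$;
\item $\Gamma\cdot A=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $x$ as in Lemma \ref{singular}. By Lemmas \ref{descent} and \ref{decomp}(i), $\Hom(\m_x\ol_C,\ol_C)$ has dimension two. Since $\m_x\ol_C$ is not invertible, all its elements take values in $\m_x\ol_C$. So this space is a two-dimensional $\C$-algebra. It contains an element $\varphi\neq0,1$ with $\varphi^2=0$ or $\varphi^2=\varphi$.

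Let $C=A+A'$ be the decomposition attached to $\varphi$ by Lemma \ref{decomp}(ii). In both cases $A'\neq0$. If $\varphi^2=0$, then $A\leq A'$. If $\varphi$ is idempotent, replacing it by $1-\varphi$ exchanges $A$ and $A'$. So we may assume that
\begin{equation}\label{half}
L\cdot A\leq L\cdot A'.
\end{equation}
As $C$ is $1$-connected, equality holds in Lemma \ref{decomp}(ii). Thus $x$ is a smooth point of $A$ and $\ol_A(A')\cong\ol_A(x)$.

(i) Suppose that the component $G$ of $A$ through $x$ is exceptional. It is a $(-2)$-curve with $A\cdot G=-A'\cdot G=-1$. So $(A-G)\cdot G=1$, and $A-G$ meets $G$ transversally at one point $x_1$. This is again a base point, and $\ol_{A-G}(A'+G)\cong\ol_{A-G}(x_1)$. We replace $(A,A',x)$ by $(A-G,A'+G,x_1)$, which preserves \eqref{half}. After finitely many such steps (i) holds.

(ii) For a component $G$ of $A$ we have
\begin{equation}\label{AG}
A\cdot G=L\cdot G-1\ \text{ if }x\in G,\qquad A\cdot G=L\cdot G\ \text{ if }x\notin G.
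\end{equation}
So $A$ is nef by (i), and $A^2=L\cdot A-1$. By \eqref{half} and the Hodge index theorem,
\[2(L\cdot A)(L\cdot A-1)\leq C^2A^2\leq(L\cdot A)^2.\]
Hence $L\cdot A\leq2$, and equality forces $L\equiv2A$.

(iii) The number $A^2+K_T\cdot A=2L\cdot A-1-\Gamma\cdot A$ is even, so $\Gamma\cdot A$ is odd. By \eqref{GammaC} and (ii), $0\leq\Gamma\cdot A\leq C\cdot A\leq2$.
\end{proof}

When $B$ has Du Val singularities, $\Gamma=0$ and (iii) is already absurd. In general we use that $|2L|$ is base-point-free along $\Sigma$.

\begin{prop}\label{two}
The system $|2L|$ is base-point-free.
\end{prop}
\begin{proof}
Otherwise take $x$ and $A$ as in Lemma \ref{francia}. Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_0$ is the sum of the components contained in $A$.

Let $G$ be a component of $\Gamma_0$. As $x\notin G$, \eqref{AG} gives $L\cdot G=A\cdot G\leq A\cdot\Gamma=1$. Suppose that $L\cdot G=1$. Then $A$ has two non-exceptional components, so $L\equiv2A$, which contradicts $L\cdot G=A\cdot G=1$. Hence $\Gamma_0$ is exceptional, $A\cdot\Gamma_0=0$ and $A\cdot\Gamma_1=1$. So $\Gamma_1$ meets $A$ transversally at a single point $q$.

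We have $0\leq\Gamma_0\cdot\Gamma_1\leq A\cdot\Gamma_1=1$. On the other hand
\[0=L\cdot\Gamma_0=(K_T+\Gamma_0)\cdot\Gamma_0+\Gamma_0\cdot\Gamma_1\]
shows that $\Gamma_0\cdot\Gamma_1$ is even. So $\Gamma_0$ and $\Gamma_1$ are disjoint. By Theorem \ref{conn}(i), $\Gamma_1$ misses the fibres of $T\to\overline W$ which meet $\Gamma_0$. The conductor is the push-forward of $\Gamma_1$. Therefore $B$ is normal along the finite set $\Pi=\pi(\Gamma_0)$, and $\pi(q)\notin\Pi$.

Each $p\in\Pi$ is an isolated point of $\Sigma$. Indeed, $W$ is the only component of $B$ through $p$, and it is not a centre. At a general point of a curve in $B$ through $p$, the Cartier divisor $B$ is smooth, so this curve is not a centre either.

By Proposition \ref{fixed} and Theorem \ref{centres}(ii) applied to $\Sigma$, there is $\theta\in H^0(D,2L)$ which vanishes on $\Pi$ but not at $\pi(q)$. It defines a section of $2L-\Gamma_0\sim K_T+C+\Gamma_1$ on $T$. The restriction of this line bundle to $A$ is $\omega_A(x+q)$. Since $\theta$ vanishes at $x$, we obtain a section of $\omega_A(q)$ which does not vanish at $q$. This contradicts Lemma \ref{residue}.
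\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{mainCY}]
By the base-point-free theorem, $L$ is the pull-back of an ample Cartier divisor under a crepant birational morphism onto a Calabi--Yau threefold. So we may assume that $L$ is ample. If $L^3\geq7$, then $h^0(D,L)\geq2$ by \eqref{RR}. The theorem now follows from Propositions \ref{three} and \ref{two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainFano}]
By \cite[Thm.~5.2]{Kaw}, the system $|{-}K_X|$ is non-empty and a general member $D$ has canonical singularities. By adjunction and Kawamata--Viehweg vanishing, $D$ is a Calabi--Yau threefold, and for $L=-K_X|_D$ the maps $H^0(X,-mK_X)\to H^0(D,mL)$ are surjective. In particular $h^0(D,L)=h^0(X,-K_X)-1$, while $L^3=(-K_X)^4$. Since $\Bs|{-}mK_X|\subset D$, we have $\Bs|{-}mK_X|=\Bs|mL|$, and Theorem \ref{mainCY} applies. In the exceptional case, the anticanonical ring of $X$ has one more generator, of degree one, than the section ring of $(D,L)$. So $X$ is a hypersurface of degree $10$ in $\pr(1,1,1,1,2,5)$.
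\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Smoothness follows from Bertini's theorem. An ample and base-point-free divisor has Seshadri constant at least one at every point, which gives the bound. It is attained on $S\times\pr^2$, with $S$ a del Pezzo surface of degree one, because a singular member of $|{-}K_S|$ has degree one and a double point.
\end{proof}

\begin{rem}\label{sharp}
The hypotheses on $h^0$ are necessary. Let $\mathbb{Z}/5$ act on the Fermat quintic in $\pr^5$ with weights $(0,0,1,2,3,4)$ on the coordinates $u_0,u_1,x_1,\dots,x_4$. The quotient $X$ is a Gorenstein terminal Fano fourfold with five singular points and $h^0(X,-K_X)=2$. The sections of $-2K_X$ are spanned by $u_0^2$, $u_0u_1$, $u_1^2$, $x_1x_4$ and $x_2x_3$. They all vanish where the quintic meets the line $u_0=u_1=x_1=x_2=0$. The divisor $\{u_0=0\}$ is a smooth Calabi--Yau threefold with $h^0(L)=1$ on which $|2L|$ has base points.

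The exception for $m=3$ also occurs: on the hypersurfaces of degree $10$, every form of degree three vanishes where the variables of weight one do.
\end{rem}

\section{Anticanonical base schemes in higher dimension}\label{murphy}
We embed $Z$ in a weighted projective space with no variable of weight one. We then add enough variables of weight one to obtain a smooth complete intersection of index one.

\begin{proof}[Proof of Theorem \ref{mainMurphy}]
Fix a very ample line bundle $H$ on $Z$ and an integer $a>m$. Bases of $H^0(Z,H^a)$ and $H^0(Z,H^{a+1})$ define a morphism
\[Z\to\pr_0=\pr(a^r,(a+1)^{r'}).\]
Its image lies in the open set $U$ where neither group of coordinates vanishes. It is a closed immersion, because its composition with the projection $U\to\pr^{r-1}$ is one. Let $I$ be the homogeneous ideal of $Z$. Take a large multiple $e$ of $a(a+1)$ such that $I_e$ cuts out $Z$ as a scheme, and put
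\[c=\dim I_e,\qquad N=1+ce-ra-r'(a+1).\]
For $e$ large we have $N\geq c+\dim Z+3$.

Let $\pr=\pr(1^N,a^r,(a+1)^{r'})$, with new coordinates $u_1,\dots,u_N$, so that $\pr_0=\{u=0\}$. Outside $\pr_0\setminus U$, the space $\pr$ is smooth and $\ol(1)$ is invertible. Let $V$ be the space of forms of degree $e$ in the ideal $(u_1,\dots,u_N)+I$. Its base locus is $Z$. Let $X$ be defined by $c$ general elements of $V$. Their restrictions to $\pr_0$ span $I_e$, so $X\cap\pr_0=Z$ as schemes.

By Bertini's theorem, $X$ is smooth of codimension $c$ outside $Z$. Let $z\in Z$. Since $z\in U$ and $e$ is large, some form $g$ of degree $e-1$ on $\pr_0$ does not vanish at $z$. The elements $u_ig$ of $V$ have independent differentials at $z$. So the $c$-tuples with dependent differentials at $z$ form a subset of $V^c$ of codimension at least $N-c+1>\dim Z$. Hence $X$ is also smooth of codimension $c$ along $Z$.

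Thus $X$ is a smooth weighted complete intersection of dimension at least three, contained in the smooth locus of $\pr$, and $-K_X=\ol_X(1)$ by the choice of $N$. By \cite{Mor}, $\Pic(X)$ is generated by $\ol_X(1)$, and the sections of $\ol_X(k)$ are the restrictions of the forms of degree $k$. For $k\leq m$ these are the polynomials of degree $k$ in $u_1,\dots,u_N$. As $X\cap\{u=0\}=Z$, the theorem follows.
\end{proof}

\end{document}
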